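\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\Rm}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\hh}{\mathfrak h}

\begin{document}
\title{The hydrodynamic limit of the quantum Liouville-BGK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the nonlocal isothermal quantum Euler system, given by the entropy closure of Degond and Ringhofer, from the quantum Liouville-BGK equation in the limit of fast collisions. The Planck constant is fixed and the domain is a torus of any dimension. Every finite energy solution with well-prepared data converges in the energy norm, at an algebraic rate, for as long as the fluid solution is regular. The same estimate holds for the splitting scheme, which is defined for all data, and it gives weak-strong uniqueness for the fluid system. We construct regular potential flows locally in time in any dimension. In one dimension they are global below the energy needed to create vacuum, and the limit then holds on every bounded time interval for solutions that we also construct. The main tool is a family of symplectic maps that deform a density operator without changing its local density or current.
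\end{abstract}

\section{Introduction}

This paper deals with the limit $\eps\to0$ in the quantum Liouville-BGK equation
\begin{equation}\label{BGK}
\partial_t\vr+i[H,\vr]=\frac1\eps\big(M[\vr]-\vr\big),\qquad H=-\tfrac12\Delta+V.
\end{equation}
The unknown $\vr$ is a density operator and $\eps$ is the time between collisions. The quantum Maxwellian $M[\vr]$ minimizes the free energy
$$F(\vr)=\Tr(\vr\log\vr)+\Tr(H\vr)$$
among the density operators that have, at every point, the same density $n$ and current $j$ as $\vr$. Formally, $\vr$ tends to a Maxwellian $\sigma$ whose moments solve
\begin{equation}\label{QE}
\partial_tn+\dv j=0,\qquad \partial_tj+\dv P[\sigma]+n\nabla V=0,\qquad \sigma=M[\sigma],
\end{equation}
where $P[\sigma]$ is the stress tensor of $\sigma$, a nonlocal function of $(n,j)$.

System \eqref{QE} is the isothermal quantum Euler system. It comes from the program of Degond and Ringhofer \cite{DR}, who proposed to obtain quantum fluid models by closing moment equations with constrained entropy minimizers. It was studied formally by Degond, Gallego and M\'ehats \cite{DGM}; see \cite{JM} for its expansion in the Planck constant and \cite{BM} for viscous corrections. The basic question raised by this program is whether the closure is correct, that is, whether solutions of \eqref{BGK} do converge to solutions of \eqref{QE}.

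Rigorous work has mostly addressed the minimization problem. Existence and uniqueness of the minimizer under density and current constraints are due to M\'ehats and Pinaud \cite{MP-KRM}. The minimizer under the density constraint was characterized in \cite{MP-JSP} in one dimension, and by Duboscq and Pinaud \cite{DP} in $\Rm^d$. Three constraints are treated in one dimension in \cite{DP-CV}. For the dynamics, there are one-dimensional existence results when only the density is conserved \cite{MP-JDE,Pinaud}, and \cite{DP-AP} points out how little is known about the map $M$. We are not aware of a proof of the hydrodynamic limit, even for $d=1$. The existence and stability theory of quantum hydrodynamics with the Bohm potential, see e.g. \cite{AM,BGL}, concerns a different, local system. Nachtergaele and Yau \cite{NY} obtain the classical Euler equations from many-body quantum dynamics under ergodicity and cutoff assumptions.

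For classical BGK models, convergence to smooth flows was proved by Berthelin and Vasseur \cite{BV} with the relative entropy method (see also \cite{Yau}). That proof uses the explicit form of the Maxwellian, which makes the flux a pointwise function of the moments. Nothing of the kind is available for \eqref{BGK}. The moments of a finite energy solution are rough, the density may vanish, and \cite{DP} shows how delicate it is just to give a meaning to $\log M[\vr]$ in that situation.

Our main result is a proof of the limit from \eqref{BGK} to \eqref{QE} in any dimension. We use nothing about $M[\vr]$ except that it is a minimizer. The work therefore lies in building competitors with exactly the same density and current as an arbitrary finite energy state, and we do this with Hamiltonian flows in an auxiliary Hilbert space.

The results are stated in Section \ref{secmain} and proved in Sections \ref{secproof} and \ref{secex}. Four technical lemmas are postponed to Section \ref{seclem}.

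\section{Main results}\label{secmain}

\paragraph{Notation.} Let $\Omega=(\Rm/2\pi\mathbb Z)^d$, $d\ge1$, and let $V\in C^\infty(\Omega)$ be real. The Planck constant, the mass and the temperature are set to one. The space $\hh=L^2(\Omega)$ has norm $|\cdot|$ and inner product $(\cdot,\cdot)$, antilinear on the left. A Hilbert-Schmidt operator $\gamma$ is identified, through its kernel, with the $\hh$-valued function $x\mapsto\gamma(x):=\gamma(x,\cdot)$. We set
$$\langle\gamma,\tilde\gamma\rangle=\Tr(\gamma^*\tilde\gamma),\qquad \calH^m=H^m(\Omega;\hh),\qquad \|\gamma\|_m^2=\Tr\big(\gamma^*(1-\Delta)^m\gamma\big).$$
Let $\calE$ be the Banach space of self-adjoint operators for which
$$\|\vr\|_\calE=\Tr\big|(1-\Delta)^{1/2}\vr(1-\Delta)^{1/2}\big|$$
is finite, and let $\calS=\{\vr\in\calE:\vr\ge0,\ \Tr\vr=1\}$ be the set of states. For $\vr=\gamma\gamma^*$ with $\gamma\in\calH^1$,
\begin{equation}\label{mom}
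n[\vr]=|\gamma|^2,\quad j[\vr]=\Im(\gamma,\nabla\gamma),\quad P_{kl}[\vr]=\Re(\partial_k\gamma,\partial_l\gamma)-\tfrac14\partial_k\partial_ln[\vr].
\end{equation}
These quantities depend only on $\vr$ and extend linearly to $\calE$. We call $(n,j)$ the moments of $\vr$. Finally,
$$S(\vr|\sigma)=\Tr\vr(\log\vr-\log\sigma),\qquad \omega(z)=z\log(e+1/z),\quad\omega(0)=0.$$
The function $\omega$ is increasing on $[0,\infty)$.

\paragraph{Setting of the problem.} Since $\Tr e^{\beta\Delta}<\infty$ for all $\beta>0$, we have $F\ge c\|\cdot\|_\calE-C$ on $\calS$, and the entropy is continuous in trace norm on bounded subsets of $\calS$, see \cite{Wehrl}. Such subsets are relatively compact in trace norm, and along a convergent sequence the moments converge weakly and $F$ is lower semicontinuous. As $F$ is strictly convex, $M[\vr]$ exists and is unique for every $\vr\in\calS$. We set
$$D(\vr)=F(\vr)-F(M[\vr])\ge0.$$

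Let $U_t\vr=e^{-itH}\vr e^{itH}$. We consider three kinds of trajectories in $\calS$, and attach to each a parameter $\kappa$.

\begin{itemize}
\item[(a)] \emph{Mild solutions of \eqref{BGK}}, with $\kappa=\eps\in(0,1]$. These are the maps $\vr\in C([0,T];\calS)$ such that $M[\vr(\cdot)]$ is measurable in $\calE$ and
$$\vr(t)=e^{-t/\eps}U_t\vr(0)+\frac1\eps\int_0^te^{-(t-t')/\eps}U_{t-t'}M[\vr(t')]\,dt'.$$
\item[(b)] \emph{The splitting scheme for \eqref{BGK}}, with $\eps\in[0,1]$, time step $\tau\in(0,1]$ and $\kappa=\eps+\tau$. With $t_k=k\tau$ and $\theta=1-e^{-\tau/\eps}$ (and $\theta=1$ if $\eps=0$),
$$\vr(t)=U_{t-t_k}\big((1-\theta)\vr(t_k)+\theta M[\vr(t_k)]\big),\qquad t_k<t\le t_{k+1}.$$
This defines a global trajectory for every $\vr(0)\in\calS$. Splitting was used for the density constraint in \cite{BP}.
\item[(c)] \emph{Weak solutions of \eqref{QE}}, with $\kappa=0$. These are the measurable maps $\vr:[0,T]\to\calS$ with $\vr(t)=M[\vr(t)]$ and $F(\vr(t))\le F(\vr(0))$ for all $t$, whose moments are weakly continuous in time and satisfy \eqref{QE} in the sense of distributions.
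\end{itemize}

A \emph{regular solution} of \eqref{QE} on $[0,T]$ is a solution of unit trace of the form
\begin{equation}\label{gibbs}
\sigma=e^{-K},\qquad K=\tfrac12(-i\nabla-B)^2+A,
\end{equation}
where the function $A$ and the vector field $B$ are real and belong to $C^2([0,T];H^{d+6}(\Omega))$. The operator $G=K-H$ is of first order, so $\Tr(G\vr)$ depends only on the moments of $\vr$. Since
\begin{equation}\label{SFG}
S(\vr|\sigma)=F(\vr)+\Tr(G\vr),
\end{equation}
any state of the form \eqref{gibbs} satisfies $\sigma=M[\sigma]$. Our main result is the following.

\begin{theorem}\label{mainth}
Let $d\ge1$ and let $\sigma$ be a regular solution of \eqref{QE} on $[0,T]$. There is a constant $C$, depending only on $d$, $V$, $T$ and $\sigma$, with the following property. Let $\vr$ be a trajectory of type {\rm(a)}, {\rm(b)} or {\rm(c)}, set $S(t)=S(\vr(t)|\sigma(t))$, and suppose that $S(0)\le1$. Then, for all $t\in[0,T]$,
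\begin{equation}\label{mainest}
S(t)\le C\big(S(0)+\kappa\big)^{\exp(-Ct)},\qquad \|\vr(t)-\sigma(t)\|_\calE^2\le C\omega(S(t)).
\end{equation}
\end{theorem}

The second theorem provides solutions to which the first applies. For $d=1$, let $F_\star$ be the infimum of $F$ over the states whose density has a zero. We will see that $F_\star>\min_\calS F$.

\begin{theorem}\label{exth}
Let $A_0:\Omega\to\Rm$ and $\vartheta_0:\Omega\to\Rm/2\pi\mathbb Z$ be smooth, and suppose that the operator $\sigma_0$ given by \eqref{gibbs} with $(A,B)=(A_0,\nabla\vartheta_0)$ has unit trace.
\begin{itemize}
\item[(i)] For any $d\ge1$, there are $T>0$ and a regular solution of \eqref{QE} on $[0,T]$ with $\sigma(0)=\sigma_0$.
\item[(ii)] If $d=1$ and $F(\sigma_0)<F_\star$, this holds for every $T>0$.
\item[(iii)] Let $d=1$ and let $\sigma$ be any regular solution on $[0,T]$. If $\vr_0\in\calS$ and $S(\vr_0|\sigma(0))+\eps$ is small enough, then \eqref{BGK} has a unique mild solution on $[0,T]$ with $\vr(0)=\vr_0$.
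\end{itemize}
\end{theorem}

Some comments are in order. If $S(0)\to0$ and $\kappa\to0$, then \eqref{mainest} gives convergence of the density, the current and the kinetic energy density in $L^1(\Omega)$, uniformly on $[0,T]$. No smoothness of $\vr$ and no lower bound on $n[\vr]$ are assumed. Case (c) is a weak-strong uniqueness theorem for \eqref{QE}. Case (b) with $\eps=0$ says that the Schr\"odinger evolution, interrupted at short intervals by free energy minimization, converges to \eqref{QE}. In one dimension, the two theorems together give the hydrodynamic limit on arbitrarily long time intervals, whereas classical isothermal flows generally form shocks.

The results have the following limitations. For $d\ge2$ we do not prove that mild solutions exist. Theorem \ref{mainth} applies to any that does, and it applies without such a proviso to the scheme (b), hence by lower semicontinuity to its limits as $\tau\to0$. Theorem \ref{mainth} allows vorticity, but we solve the Cauchy problem for \eqref{QE} only for potential flows. We do not treat initial layers or the energy constraint, and the rate in \eqref{mainest} is probably not optimal.

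\paragraph{Strategy of proof.} The relative entropy obeys $S'\le-D(\vr)/\eps+\Tr(Q\vr)$, where $Q=\partial_tK+i[H,K]$. Everything rests on the flux estimate
$$|\Tr(Q\vr)|\le C\big(D(\vr)^{1/2}+\omega(S(\vr|\sigma))\big)\qquad\text{for all }\vr\in\calS.$$
To bound $D(\vr)$ from below we need competitors with the moments of $\vr$. In \cite{DP} the density is restored by multiplying the operator on both sides by a function, but this changes the current. We observe instead, from \eqref{mom}, that $\gamma(x)\mapsto\Psi(\gamma(x))$ preserves both moments of every $\gamma$ as soon as $\Psi:\hh\to\hh$ preserves the norm and the one-form $\Im(v,dv)$. Flows of Hamiltonians satisfying $h(zv)=|z|^2h(v)$ have this property. They are Lipschitz, so vacuum does no harm. The Euler equations turn out to be exactly the condition for the defect $\partial_t\sigma^{1/2}+i[H,\sigma^{1/2}]$ to be generated by such a Hamiltonian.

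The geometry behind this is that of Clebsch variables, where symplectic maps of the target leave the vorticity unchanged; see Marsden and Weinstein \cite{MW}, and Gay-Balmaz and Vizman \cite{GV} for the corresponding transitivity results. We use it with an infinite dimensional target, as a source of quantitative estimates.

\section{Proof of Theorem \ref{mainth}}\label{secproof}

We first collect estimates on the relative entropy. We then construct the flows, deduce the flux estimate, and conclude. In this section, constants depend only on $d$, $V$, $T$ and $\sigma$.

\subsection{Preliminary results}

The four lemmas below are proved in Section \ref{seclem}. In the first one, $K$ is defined by its quadratic form and $e^{-K}$ need not have unit trace.

\begin{lemma}\label{lemreg}
Let $m>d/2$ and $k\ge0$ be integers. The map $(A,B)\mapsto K^ke^{-K/2}$ is smooth from $H^{m-2}\times H^{m-1}$ to $\calH^m$. The eigenfunctions of $K$ span a dense subspace of $H^m$. In particular, $n[e^{-K}]>0$ everywhere.
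\end{lemma}

Let now $\sigma$ be the regular solution. Denote by $E_p$ and $\phi_p$ the eigenvalues and an orthonormal basis of eigenfunctions of $K$. Since $\Tr\sigma=1$, we have $E_p>0$, and the norms $\|(1+K)^{\pm1/2}\gamma\|_0$ and $\|\gamma\|_{\pm1}$ are equivalent, uniformly in time. Set
$$s=\sigma^{1/2},\qquad s_p=e^{-E_p/2},\qquad Q=\partial_tK+i[H,K],\qquad Z=-\partial_ts-i[H,s].$$
Then $Q=\partial_tG+i[H,G]$ is a symmetric second order operator, bounded from $H^1$ to $H^{-1}$ and $C^1$ in time. By Lemma \ref{lemreg}, $s\in C^2([0,T];\calH^{d+6})$. Writing $sH=(1+K)s\cdot(1+K)^{-1}H$, where the last factor is bounded on $\hh$, we see that the self-adjoint operator $Z$ is bounded in $\calH^{d+4}$. Hence $s$ and $Z$ are bounded in $C^3(\Omega;\hh)$. In the basis $\{\phi_p\}$,
\begin{equation}\label{Zpq}
Z_{pq}=Q_{pq}\,\frac{s_p-s_q}{E_q-E_p},
\end{equation}
where the quotient means $s_p/2$ if $E_p=E_q$.

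The moments of a solution of the Liouville equation satisfy the two conservation laws in \eqref{QE}. These laws thus say that $\partial_t\sigma+i[H,\sigma]=-(Zs+sZ)$ has zero moments. By \eqref{mom}, this reads
\begin{equation}\label{tangent}
\Re(s,Z)=0,\qquad \Im(s,\nabla Z)+\Im(Z,\nabla s)=0\qquad\text{on }\Omega.
\end{equation}
In particular, $\Tr(Q\sigma)=2\Tr(Zs)=0$ by \eqref{Zpq}.

Fix $t\in[0,T]$ and $\vr\in\calS$, and write
$$S=S(\vr|\sigma),\qquad\gamma=\vr^{1/2},\qquad\xi=\gamma-s,\qquad Y=K\gamma+\gamma\log\gamma^2.$$
The operator $Y$ plays the role of the gradient of $S$ with respect to $\gamma$.

\begin{lemma}\label{lemcoer}
We have $\|Y\|_{-1}^2\le CS$ and $\|\xi\|_1^2\le C\omega(S)$.
\end{lemma}

\begin{lemma}\label{lemconc}
If $\tilde\gamma\in\calH^1$ and $\|\tilde\gamma\|_0=1$, then
$$S(\tilde\gamma\tilde\gamma^*|\sigma)\le S+2\Re\langle\tilde\gamma-\gamma,Y\rangle+C\|\tilde\gamma-\gamma\|_1^2.$$
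\end{lemma}

\begin{lemma}\label{lemlin}
We have $|\Tr(Q\vr)-2\Re\langle Z,Y\rangle|\le C\omega(S)$.
\end{lemma}

\subsection{Flows preserving the density and the current}

Here $\hh$ is regarded as a real Hilbert space, and primes denote differentials.

\begin{proposition}\label{propflow}
For each $t\in[0,T]$ there is a vector field $X:\hh\to\hh$, of class $C^2$ away from $0$, such that
\begin{equation}\label{Xb}
|X(v)|\le C|v|,\quad\|X'(v)\|\le C,\quad\|X''(v)\|\le C|v|^{-1},
\end{equation}
and $X(s(x))=Z(x)$ for all $x\in\Omega$. Its flow $\Psi_\lambda$ satisfies, for $v\ne0$ and $w\in\hh$,
\begin{equation}\label{inv}
|\Psi_\lambda(v)|=|v|,\qquad\Im\big(\Psi_\lambda(v),\Psi_\lambda'(v)w\big)=\Im(v,w).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} We recover the point $x$ from the complex line through $s(x)$. By Lemma \ref{lemreg}, we can choose $f_0,\dots,f_d\in\hh$ such that $sf_0$ is close to $1$ and $sf_k$ is close to $e^{ix_k}$ in $C^1(\Omega)$. Let $\ell_k(v)=\int_\Omega vf_k\,dy$, so that $\ell_k(s(x))=(sf_k)(x)$. Where no $\ell_k(v)$ vanishes, set
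$$\varpi(v)=\Big(\arg\frac{\ell_k(v)}{\ell_0(v)}\Big)_{1\le k\le d}\in\Omega.$$
The map $\Theta(x)=\varpi(s(x))$ is $C^1$-close to the identity, so it is a $C^3$ diffeomorphism of $\Omega$. Define
$$\pi=\Theta^{-1}\circ\varpi,\qquad\chi(v)=\prod_{k=0}^d\chi_0\big(|\ell_k(v)|^2/|v|^2\big),$$
where $\chi_0$ is smooth, vanishes near $0$, and equals $1$ on $[c,\infty)$. For $c$ small, $\chi=1$ near every $s(x)$. Moreover $\pi(s(x))=x$, and $\pi$ and $\chi$ are invariant under $v\mapsto zv$, $z\in\mathbb C\setminus\{0\}$. The same $f_k$ work for nearby times, so all bounds are uniform on $[0,T]$ by compactness.

\textbf{Step 2:} By \eqref{tangent}, $(s(x),Z(x))=i\beta(x)$ with $\beta$ real. With $n=|s|^2>0$, consider
$$h_x(v)=\frac2{n(x)}\Im\big[(v,Z(x))(s(x),v)\big]-\frac{\beta(x)}{n(x)^2}|(s(x),v)|^2.$$
A direct calculation gives $h_x(s(x))=\beta(x)$ and $h_x'(s(x))w=2\Im(w,Z(x))$. Differentiating the first relation in $x$, and using the second and \eqref{tangent}, we find
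\begin{equation}\label{hx}
(\nabla_xh_x)(v)\big|_{v=s(x)}=\nabla\beta-2\Im(\nabla s,Z)=\Im(s,\nabla Z)+\Im(Z,\nabla s)=0.
\end{equation}
Set $h(v)=\chi(v)h_{\pi(v)}(v)$, extended by zero outside the support of $\chi$. This function is $C^3$ away from $0$, its derivatives up to order three are bounded on the unit sphere, and $h(zv)=|z|^2h(v)$. Define $X$ by $X(0)=0$ and
$$h'(v)w=2\Im(w,X(v)).$$
Homogeneity gives \eqref{Xb}. By \eqref{hx}, the dependence of $h$ on $\pi(v)$ does not contribute to $h'(s(x))$, and therefore $X(s(x))=Z(x)$.

\textbf{Step 3:} Differentiating $h(zv)=|z|^2h(v)$ at $z=1$ yields $\Re(v,X(v))=0$ and $h(v)=\Im(v,X(v))$. The first identity shows that the flow preserves the norm. Differentiating the second gives
$$\Im(X(v),w)+\Im(v,X'(v)w)=0.$$
Applied to the pair $(\Psi_\lambda(v),\Psi'_\lambda(v)w)$, this says that $\Im(\Psi_\lambda(v),\Psi_\lambda'(v)w)$ does not depend on $\lambda$.
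\end{proof}

\subsection{The flux estimate}

\begin{proposition}\label{propflux}
For all $t\in[0,T]$ and $\vr\in\calS$,
$$|\Tr(Q\vr)|\le C\big(D(\vr)^{1/2}+\omega(S)\big).$$
\end{proposition}

\begin{proof}
If $S\ge1$, Lemma \ref{lemcoer} gives $|\Tr(Q\vr)|\le C\|\gamma\|_1^2\le C\omega(S)$. Suppose then that $S\le1$, so that $\|\gamma\|_1$ and $\|Y\|_{-1}$ are bounded. By \eqref{SFG}, $S-D(\vr)=S(M[\vr]|\sigma)\ge0$, and so $D(\vr)\le1$.

\textbf{Step 1:} For $|\lambda|\le1$, let $\gamma_\lambda(x)=\Psi_\lambda(\gamma(x))$. The maps $\Psi_\lambda$ and $X$ are Lipschitz, vanish at $0$, and are $C^1$ elsewhere. Hence $\gamma_\lambda$ and $X(\gamma)$ belong to $\calH^1$. Their gradients are given by the chain rule on $\{\gamma\neq0\}$ and, like $\nabla\gamma$, vanish a.e. on $\{\gamma=0\}$. By \eqref{mom} and \eqref{inv}, $\gamma_\lambda\gamma_\lambda^*$ is a state with the same moments as $\vr$. Thus, by \eqref{SFG},
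\begin{equation}\label{compet}
S(\gamma_\lambda\gamma_\lambda^*|\sigma)-S=F(\gamma_\lambda\gamma_\lambda^*)-F(\vr)\ge-D(\vr).
\end{equation}
From \eqref{Xb}, the derivative of $X'(\Psi_\lambda(v))$ in $\lambda$ is bounded uniformly in $v\ne0$. It follows that
$$|\Psi_\lambda(v)-v-\lambda X(v)|\le C\lambda^2|v|,\qquad\|\Psi_\lambda'(v)-I-\lambda X'(v)\|\le C\lambda^2,$$
and so $\|\gamma_\lambda-\gamma-\lambda X(\gamma)\|_1\le C\lambda^2$. Lemma \ref{lemconc} and \eqref{compet} then give
$$-D(\vr)\le2\lambda\Re\langle X(\gamma),Y\rangle+C\lambda^2.$$
Taking $\lambda=\pm D(\vr)^{1/2}$, or $\lambda\to0$ if $D(\vr)=0$, we obtain
\begin{equation}\label{first}
|\Re\langle X(\gamma),Y\rangle|\le CD(\vr)^{1/2}.
\end{equation}

\textbf{Step 2:} We replace $X(\gamma)$ by $X(s)=Z$. With the convention $X'(0)=0$,
$$\nabla\big(X(\gamma)-Z\big)=X'(\gamma)\nabla\xi+\big(X'(\gamma)-X'(s)\big)\nabla s.$$
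Pointwise, $\|X'(\gamma)-X'(s)\|\le C|\xi|$. Indeed $|s|$ is bounded below, and one uses the bound on $X''$ where $|\xi|\le|s|/2$ and the bound on $X'$ elsewhere. As $\nabla s$ is bounded, $\|X(\gamma)-Z\|_1\le C\|\xi\|_1$. Lemma \ref{lemcoer} yields
$$|\langle X(\gamma)-Z,Y\rangle|\le C\omega(S)^{1/2}S^{1/2}\le C\omega(S).$$
Together with \eqref{first} and Lemma \ref{lemlin}, this proves the proposition.
\end{proof}

\subsection{Conclusion and proof of the main theorem}

\textbf{Step 1: Balance laws.} In all three cases,
\begin{equation}\label{bal}
\Tr\big(G(t)\vr(t)\big)-\Tr\big(G(0)\vr(0)\big)=\int_0^t\Tr(Q\vr)\,dt'.
\end{equation}
In case (c) this is the weak form of \eqref{QE}, tested against the coefficients of $G$. In cases (a) and (b) it holds because collisions do not change the moments.

Moreover, $F(\vr(t))\le F(\vr(0))$. This is assumed in case (c). In case (b), $F$ is invariant under $U_t$, and by convexity it decreases by at least $\theta D(\vr(t_k))$ at time $t_k$. In case (a), $f(t)=F(\vr(t))$ is continuous, and Jensen's inequality gives, for $t_0<t$,
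$$f(t)-f(t_0)\le\frac1\eps\int_{t_0}^te^{-(t-t')/\eps}\big(f(t')-f(t_0)-D(\vr(t'))\big)dt'.$$
Summing over a partition whose mesh tends to zero, we get
\begin{equation}\label{diss}
F(\vr(t))+\frac1\eps\int_0^tD(\vr)\,dt'\le F(\vr(0)).
\end{equation}
Since $S(0)\le1$, Lemma \ref{lemcoer} bounds $\vr(0)$ in $\calE$. Consequently $\|\vr(t)\|_\calE$, $S(t)$ and $D(\vr(t))$ are bounded by $C$ on $[0,T]$.

\textbf{Step 2: Cases (a) and (c).} Combine \eqref{SFG}, \eqref{bal} and Proposition \ref{propflux}. In case (c) we have $D=0$, and in case (a) we use \eqref{diss} and $CD^{1/2}-D/\eps\le C^2\eps$. In both cases,
\begin{equation}\label{osg}
S(t)\le S(0)+C\kappa+C\int_0^t\omega(S(t'))\,dt'.
\end{equation}

\textbf{Step 3: Case (b).} Let $S_k=S(t_k)$ and $D_k=D(\vr(t_k))$. Take $\gamma$, $s$ and $\xi$ at time $t_{k+1}\le T$. For $t\in(t_k,t_{k+1}]$,
$$\Tr(Q(t)\vr(t))=\langle\gamma,\tilde Q\gamma\rangle,\qquad\tilde Q=U_{t_{k+1}-t}Q(t).$$
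The operator $\tilde Q$ is bounded from $H^1$ to $H^{-1}$. Since $s$ is bounded in $\calH^3$ and $Q$ is $C^1$ in time, $\|(\tilde Q-Q(t_{k+1}))s\|_{-1}\le C\tau$. Expanding $\gamma=s+\xi$, we find
$$\big|\Tr(Q(t)\vr(t))-\Tr(Q(t_{k+1})\vr(t_{k+1}))\big|\le C(\tau+\|\xi\|_1^2).$$
Step 1, Lemma \ref{lemcoer} and Proposition \ref{propflux} now give
$$S_{k+1}\le S_k-\theta D_k+C\tau\big(D_{k+1}^{1/2}+\omega(S_{k+1})+\tau\big).$$
Sum over $k<N$. The terms in $D_N$ and $S_N$ on the right are at most $C\tau$. Since $\tau/\theta\le\kappa$, we have $C\tau D_k^{1/2}-\theta D_k\le C^2\tau\kappa$. Hence
\begin{equation}\label{osg2}
S_N\le S(0)+C\kappa+C\tau\sum_{k<N}\omega(S_k).
\end{equation}
Also, $S(t)\le S_k+C\tau$ for $t\in(t_k,t_{k+1}]\cap[0,T]$.

\textbf{Step 4: Integration.} Let $z$ solve $z'=C\omega(z)$ with $z(0)=\delta$, where $\delta$ is slightly larger than $S(0)+C\kappa$. As $\omega$ is increasing, \eqref{osg} implies $S(t)\le z(t)$, and \eqref{osg2} implies $S_N\le z(t_N)$. The function $z$ is bounded on $[0,T]$, and $w=\log(e+1/z)$ satisfies $w'\ge-Cw$. It follows that $z(t)\le C\delta^{\exp(-Ct)}$, which gives the first bound in \eqref{mainest}. The second comes from $\vr-\sigma=\gamma\xi+\xi s$, so that
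$$\|\vr-\sigma\|_\calE\le(\|\gamma\|_1+\|s\|_1)\|\xi\|_1,$$
and from Lemma \ref{lemcoer}. This completes the proof. \qed

\section{Proof of Theorem \ref{exth}}\label{secex}

\subsection{Inversion of the moment map}

Here $K$ is given by \eqref{gibbs} with no normalization, $s=e^{-K/2}$, and $(n,j)$ are the moments of $e^{-K}$. Expanding $\Delta|s|^2$, we find
\begin{equation}\label{An}
An=\tfrac14\Delta n+g,\qquad g=(s,Ks)-\tfrac12|(\nabla-iB)s|^2.
\end{equation}
For $B=0$ this is the formula for the chemical potential that underlies \cite{MP-JSP,DP}. Since $(s,Ks)$ is real, we also have $\dv(j-nB)=0$. Both identities extend by continuity from smooth coefficients to those of Lemma \ref{lemreg}.

\begin{lemma}\label{leminv}
{\rm(1)} Let $B=0$ and let $m>d/2+1$ be an integer. Then $A\mapsto\sqrt n$ is a smooth diffeomorphism from $H^{m-2}$ onto an open subset $\calN_m$ of $H^m$.

{\rm(2)} Let $d=1$. Then $(A,B)\mapsto(n,j)$ is a smooth diffeomorphism from $H^{-1}\times L^2$ onto an open subset of $H^1\times L^2$.
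\end{lemma}

\begin{proof}
Smoothness follows from Lemma \ref{lemreg}. If $\sigma=e^{-K}$ and $\tilde\sigma=e^{-\tilde K}$ have the same moments, then $S(\sigma|\tilde\sigma)+S(\tilde\sigma|\sigma)=\Tr(\tilde K-K)(\sigma-\tilde\sigma)=0$, so $K=\tilde K$. The maps are therefore injective. So are their differentials: if $\delta n$ and $\delta j$ vanish, then
$$0=\Tr(\delta K\,\delta\sigma)=-\sum_{p,q}|\delta K_{pq}|^2\,\frac{e^{-E_p}-e^{-E_q}}{E_q-E_p},$$
which forces $\delta K=0$.

By the inverse function theorem, it remains to see that the differentials are Fredholm of index zero. From \eqref{An},
$$n^{-1}\big(\tfrac14\Delta-A\big)\delta n=\delta A-n^{-1}\delta g.$$
The operator on the left is Fredholm of index zero from $H^m$ to $H^{m-2}$, with $m=1$ in case (2). The last term is compact, because $g$ is a smooth map into $H^{m-1}$ in case (1), and into $L^1$ in case (2). This proves (1). In case (2), $c=j-nB$ is a constant, and we add the equation $n^{-1}(\delta j-B\delta n)=\delta B+n^{-1}\delta c$. The system is then triangular up to compact terms, which proves (2).
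\end{proof}

\subsection{Potential flows}

We prove (i). Let $B=0$, so that $s$ has a real kernel, and set
$$u=\sqrt n,\qquad e_k=\frac{K^ks}u,\qquad R=\frac{\Delta u}{2u}-A.$$
As in \cite{DP}, we have separated the Bohm potential from $A$. From \eqref{An} and $\Delta K^ks=2(AK^ks-K^{k+1}s)$, we get
\begin{equation}\label{Re}
R=\tfrac12|\nabla e_0|^2-(e_0,e_1),\qquad\dv(n\nabla e_k)=-2n(e_{k+1}+Re_k).
\end{equation}
Let $A\in H^{m-2}$ with $m>d/2+1$. Then $e_k\in\calH^m$ and $R\in H^{m-1}$. The second equation gives $\Delta e_0\in\calH^{m-1}$, so $e_0\in\calH^{m+1}$, and the first then gives $R\in H^m$. Each step depends smoothly on $A$. By Lemma \ref{leminv}, $R$ is thus a smooth function $R[u]$ from $\calN_m$ to $H^m$, with no loss of derivatives.

Take $m=d+12$. By Picard iteration, the equation
\begin{equation}\label{NLS}
i\partial_t\psi=H\psi+R[|\psi|]\psi,\qquad\psi(0)=\sqrt{n[\sigma_0]}\,e^{i\vartheta_0},
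\end{equation}
has a solution in $C([0,T];H^m)$ with $|\psi|\in\calN_m$, for some $T>0$, and its $L^2$ norm is conserved. The nonlinearity is also smooth at the level $m-2$, so $\psi\in C^2([0,T];H^{m-4})$. Write $\psi=ue^{i\vartheta}$, and let $A$ be the potential associated with $u$. By Lemma \ref{leminv} at the level $m-4$, $A$ and $\nabla\vartheta$ belong to $C^2([0,T];H^{d+6})$. Equation \eqref{NLS} reads
$$\partial_tn+\dv(n\nabla\vartheta)=0,\qquad\partial_t\vartheta+\tfrac12|\nabla\vartheta|^2+V-A=0.$$
Let $\sigma=e^{i\vartheta}s^2e^{-i\vartheta}$, which is of the form \eqref{gibbs} with $B=\nabla\vartheta$. Its current is $n\nabla\vartheta$, and $P[\sigma]=P[s^2]+n\nabla\vartheta\otimes\nabla\vartheta$. Since $s^2$ is stationary for the Hamiltonian $-\frac12\Delta+A$, we have $\dv P[s^2]=-n\nabla A$. These relations give \eqref{QE}, as in the formal reduction of \cite{DGM}.

\subsection{The one-dimensional case}

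We prove (ii). Sublevel sets of $F$ are compact in trace norm, and their densities are bounded in $H^1$, hence relatively compact in $C(\Omega)$. It follows that $F_\star$ is attained. Therefore $F_\star>\min_\calS F$, since the unique minimizer $e^{-H}/\Tr e^{-H}$ has a positive density. It also follows that densities are bounded below by a positive constant on $\{F\le F(\sigma_0)\}$.

Suppose that the maximal solution of \eqref{NLS} has a finite lifespan $T^*$. All bounds below are uniform on $[0,T^*)$.

\textbf{Step 1:} By \eqref{SFG} and \eqref{bal} with $\vr=\sigma$, and since $\Tr(Q\sigma)=0$, the free energy $F(\sigma(t))$ is constant. So $n$ is bounded below, $\psi$ is bounded in $H^1$, $s$ is bounded in $\calH^1$, and the entropy is bounded. The function $(s,Ks)$ is nonnegative with integral $-\Tr(\sigma\log\sigma)$. Hence $g$ and $R$ are bounded in $L^1$, and $A$ is bounded in $H^{-1}$ by \eqref{An}. The inequality
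$$\Big|\int_\Omega A|f|^2dx\Big|\le C\|A\|_{H^{-1}}\|f\|_{H^1}^{3/2}\|f\|_{L^2}^{1/2},$$
together with $K\ge0$, gives $1+K\ge c(1-\Delta)$. As a consequence, each $e_k$ is bounded in $\calH^1$.

\textbf{Step 2:} With $q_k=n\partial_xe_k$, the relations \eqref{Re} become
\begin{equation}\label{ode}
\partial_xe_k=\frac{q_k}n,\quad\partial_xq_k=-2n(e_{k+1}+Re_k),\quad R=\frac{|q_0|^2}{2n^2}-(e_0,e_1).
\end{equation}
They show successively that $q_k$ is bounded in $L^\infty$, that $R$ is bounded in $L^\infty$, and that $q_k$ is bounded in $\calH^1$.

Suppose that $\psi$ is bounded in $H^l$ and that each $e_k$ and $q_k$ is bounded in $\calH^l$, for some $1\le l<m$. By \eqref{ode}, $R$ is bounded in $H^l$, and then $e_k$ and $q_k$ are bounded in $\calH^{l+1}$. The Moser product and composition estimates give
$$\|R\|_{H^{l+1}}+\|R\psi\|_{H^{l+1}}\le C(1+\|\psi\|_{H^{l+1}}),$$
and Gronwall's lemma bounds $\psi$ in $H^{l+1}$. By induction, $\psi$ and $R$ are bounded in $H^m$.

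Duhamel's formula now shows that $\psi(t)$ converges in $H^m$ as $t\to T^*$. Moreover, $A=\Delta u/(2u)-R$ converges in $H^{m-2}$ along a sequence. The limit of $|\psi|$ is therefore in $\calN_m$, and the solution can be continued. This contradiction proves (ii).

We turn to (iii). For $d=1$, the moment map is bounded from $\calE$ to $H^1\times L^2$. By Lemmas \ref{lemreg} and \ref{leminv}, there is an open set $\mathcal U\subset\calE$, containing the compact curve $\sigma([0,T])$, on which the operator $e^{-K}$ having the same moments as $\vr$ is defined and is a smooth $\calE$-valued function of $\vr$. By \eqref{SFG}, this operator equals $M[\vr]$ when $\vr\in\mathcal U\cap\calS$.

Picard iteration, which preserves $\calS$, gives a unique mild solution for as long as it remains in $\mathcal U$. If $S(0)+\eps$ is small, Theorem \ref{mainth} keeps every mild solution at a positive distance from the complement of $\mathcal U$. Since $M[\vr(t)]$ is bounded in $\calE$, the solution has a limit in $\mathcal U$ at the end of its interval of existence. It therefore extends to $[0,T]$. \qed

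\section{Proofs of some lemmas}\label{seclem}

\subsection{Proof of Lemma \ref{lemreg}}

Since $m>d/2$, the Sobolev product rules show that
$$K+\tfrac12\Delta=iB\cdot\nabla+\tfrac i2\dv B+\tfrac12B\cdot B+A$$
is bounded from $H^r$ to $H^{r-2}$ for $1\le r\le m$, and is a continuous polynomial in $(A,B)$. It is compact, as one sees by approximating $A$ and $B$ with smooth functions. For $c$ large, $K+c$ is therefore coercive on $H^1$. By the Fredholm alternative, it is an isomorphism from $H^r$ to $H^{r-2}$ for $1\le r\le m$. The span of the eigenfunctions is dense in $L^2$ and in $H^1$, hence in $H^m$ by induction. As $H^m\subset C(\Omega)$, the eigenfunctions have no common zero, so $n[e^{-K}]>0$.

For complex $(A,B)$ near a real pair, $K$ is a holomorphic family of uniformly sectorial forms. By the Dunford integral, $(K+c)^{2l}K^ke^{-K/2}$ is then a holomorphic family of bounded operators \cite[Chapters VII and IX]{Kato}. For $2l\ge m$, $(K+c)^{-l}$ is holomorphic as an operator from $L^2$ to $H^m$, and thus as a Hilbert-Schmidt operator on $L^2$. The factorization
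$$K^ke^{-K/2}=(K+c)^{-l}\cdot(K+c)^{-l}\cdot(K+c)^{2l}K^ke^{-K/2}$$
gives the result. \qed

\subsection{Proof of Lemma \ref{lemcoer}}

Let $\{\chi_k\}$ be an orthonormal basis of eigenvectors of $\gamma$, with eigenvalues $r_k\in[0,1]$. Set
$$w_{pk}=|(\phi_p,\chi_k)|^2,\qquad y_{pk}=\log(r_k/s_p)\in[-\infty,E_p/2].$$
The matrix $w$ is doubly stochastic. Dropping the indices on $r$, $s$ and $y$, we have
$$S=\sum_{p,k}w_{pk}S_{pk},\qquad S_{pk}=2yr^2-r^2+s^2=s^2(2ye^{2y}-e^{2y}+1).$$
Considering $y$ near $0$ and near $\pm\infty$, we see that
\begin{equation}\label{scalar}
(1+y_+)(r-s)^2+\frac{y^2r^2}{1+y_+}\le CS_{pk}.
\end{equation}
Since $(\phi_p,Y\chi_k)=2yr(\phi_p,\chi_k)$ and $y_+\le E_p/2$, this gives $\|Y\|_{-1}^2\le CS$.

Next, $(\phi_p,\xi\chi_k)=(r-s)(\phi_p,\chi_k)$. We prove the following stronger form of the bound on $\xi$, which is needed for Lemma \ref{lemlin}:
\begin{equation}\label{strong}
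\sum_{p,k}w_{pk}(1+E_p)\big(1+y\mathbf 1_{\{0<y<E_p/4\}}\big)(r-s)^2\le C\omega(S).
\end{equation}
We may assume $S>0$. Let $L=4\log(e+1/S)$. By \eqref{scalar}, the terms with $y\ge E_p/4$ contribute at most $CS$, and those with $E_p\le L$ at most $C(1+L)S$. In the remaining terms, both $r$ and $s$ are at most $e^{-E_p/4}$. They contribute at most
$$\sum_{E_p>L}(1+E_p)^2e^{-E_p/2}\le Ce^{-L/4}\le CS,$$
since $1+K\ge c(1-\Delta)$. This proves \eqref{strong}. \qed

\subsection{Proof of Lemma \ref{lemconc}}

First, $\gamma\log\gamma^2$ is Hilbert-Schmidt. Indeed, $r^2\log^2r\le r^2E+Ce^{-\sqrt E}$ for $r\in[0,1]$ and $E\ge0$, and we may sum this inequality against $w_{pk}$.

The function $f(z)=z^2\log z^2-3z^2$ is even, $C^1$ and concave on $[-1,1]$. Consider the self-adjoint operators
$$\Gamma=\begin{pmatrix}0&\gamma\\ \gamma&0\end{pmatrix},\qquad\tilde\Gamma=\begin{pmatrix}0&\tilde\gamma\\ \tilde\gamma^*&0\end{pmatrix}.$$
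Write the tangent inequality for $f$ at each pair of eigenvalues of $\Gamma$ and $\tilde\Gamma$, and sum against the squared overlaps of the eigenvectors. All sums converge absolutely, and we obtain Klein's inequality
$$\Tr f(\tilde\Gamma)\le\Tr f(\Gamma)+\Tr\big(f'(\Gamma)(\tilde\Gamma-\Gamma)\big).$$
The nonzero eigenvalues of $\tilde\Gamma$ are plus and minus the singular values of $\tilde\gamma$, and $f'(z)=2z\log z^2-4z$. Moreover, $2\Re\langle\gamma,\tilde\gamma-\gamma\rangle=-\|\tilde\gamma-\gamma\|_0^2$. With $\tilde\vr=\tilde\gamma\tilde\gamma^*$, the inequality becomes
$$\Tr(\tilde\vr\log\tilde\vr)\le\Tr(\vr\log\vr)+2\Re\langle\tilde\gamma-\gamma,\gamma\log\gamma^2\rangle+2\|\tilde\gamma-\gamma\|_0^2.$$
It remains to add $\langle\tilde\gamma,K\tilde\gamma\rangle=\langle\gamma,K\gamma\rangle+2\Re\langle\tilde\gamma-\gamma,K\gamma\rangle+\langle\tilde\gamma-\gamma,K(\tilde\gamma-\gamma)\rangle$. \qed

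\subsection{Proof of Lemma \ref{lemlin}}

We keep the notation of the proof of Lemma \ref{lemcoer}. Since $\Tr(Q\sigma)=0$, the quantity to be estimated is $\sum_kI_k$, where
$$I_k=r_k^2(\chi_k,Q\chi_k)-(s\chi_k,Qs\chi_k)-2\Re(Z\chi_k,Y\chi_k).$$
Fix $k$, and write $r=r_k$, $y_p=y_{pk}$ and $v=\xi\chi_k=(r-s)\chi_k$. Let $\Lambda=(1+K)^{1/2}$, and let $\mathsf y$ be the operator with eigenvalue $y_p$ on $\phi_p$. We claim that
\begin{equation}\label{Ik}
|I_k|\le C|\Lambda v|^2+C\big|\Lambda\,\mathsf y^{1/2}\mathbf 1_{\{0<\mathsf y<K/4\}}v\big|^2.
\end{equation}
Summing over $k$ and using \eqref{strong} then proves the lemma.

If $r=0$, then $I_k=-(v,Qv)$ and \eqref{Ik} holds with the first term alone. Let then $r=e^{-\mu}>0$. We have $\mathsf y=K/2-\mu\ge-\mu$, and $y_p<E_p/4$ is equivalent to $y_p<\mu$. By approximation in $H^1$, we may replace $\chi_k$ by its projection on finitely many $\phi_p$, with $Y\chi_k$ understood as $2r\mathsf y\chi_k$.

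\textbf{Step 1: An exact formula.} For a smooth function $f$, let $f[y,y']=(f(y)-f(y'))/(y-y')$, with value $f'(y)$ on the diagonal. With $a_p=(\phi_p,a)$, set
$$\mathcal B_f(a,b)=\sum_{p,q}f[y_p,y_q]\,Q_{pq}\,\overline{a_p}\,b_q.$$
Use \eqref{Zpq} and $s_p=re^{-y_p}$, and write $y=y_p$, $y'=y_q$. The coefficient of $Q_{pq}\overline{(\phi_p,\chi_k)}(\phi_q,\chi_k)$ in $I_k$ is $r^2$ times
$$1-e^{-y-y'}-\frac{(y+y')(e^{-y}-e^{-y'})}{y'-y}=(1-e^{-y})(1-e^{-y'})\,f[y,y'],$$
where $f(y)=y\coth(y/2)=y(1+e^{-y})/(1-e^{-y})$. Hence $I_k=\mathcal B_f(v,v)$.

\textbf{Step 2: A multiplier bound.} We use a standard estimate for divided differences, see \cite{BS}. If $g'(y)=\int e^{i\lambda y}d\nu(\lambda)$ for a finite measure $\nu$, then
$$\mathcal B_g(a,b)=\int\!\!\int_0^1\big(e^{-i\alpha\lambda\mathsf y}a,\,Qe^{i(1-\alpha)\lambda\mathsf y}b\big)\,d\alpha\,d\nu(\lambda).$$
Since $\mathsf y$ commutes with $\Lambda$, this gives
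\begin{equation}\label{schur}
|\mathcal B_g(a,b)|\le C\|\nu\|\,|\Lambda a|\,|\Lambda b|.
\end{equation}
The bound applies when $g$ is a linear function plus a Schwartz function, and $\|\nu\|$ is unchanged if $g$ is replaced by $2^ig(2^{-i}\cdot)$. It does not apply directly to $f$, which behaves like $|y|$ at infinity.

\textbf{Step 3: Dyadic decomposition.} Let $\eta$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and let $\zeta(y)=y\eta(y)$. Then $f(y)+y-2\zeta(y)$ is a Schwartz function, so it suffices to estimate $\mathcal B_\zeta(v,v)$. Let $J\ge0$ be the least integer with $2^{J+1}\ge\mu$. For $y\ge-\mu$,
$$\zeta(y)=\sum_{0\le i<J}\zeta_i(y)+2^J\tilde\zeta(2^{-J}y),\qquad\zeta_i(y)=2^i\zeta_0(2^{-i}y),$$
where
$$\zeta_0(y)=y\big(\eta(y)-\eta(y/2)\big),\qquad\tilde\zeta(y)=\zeta(y)+y\eta(-y/4).$$
As $\tilde\zeta(y)-y$ has compact support, the last term contributes at most $C|\Lambda v|^2$ by \eqref{schur}.

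For $i<J$, the function $\zeta_i$ is supported in $[2^{i-1},2^{i+1}]\subset(0,\mu)$. Let $\Pi_i$ be the spectral projection of $\mathsf y$ on this interval. The divided difference of $\zeta_i$ vanishes when both arguments lie outside the interval, so
$$\mathcal B_{\zeta_i}(v,v)=\mathcal B_{\zeta_i}(\Pi_iv,v)+\mathcal B_{\zeta_i}\big((1-\Pi_i)v,\Pi_iv\big).$$
By \eqref{schur},
$$|\mathcal B_{\zeta_i}(v,v)|\le C|\Lambda v|\,|\Lambda\Pi_iv|\le C2^{-i/2}|\Lambda v|\,\big|\Lambda\,\mathsf y^{1/2}\mathbf 1_{\{0<\mathsf y<\mu\}}v\big|.$$
Summing over $i$ gives \eqref{Ik}. \qed

\end{document}
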